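\documentclass[aps,pra,nofootinbib,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{State-overlap estimation with fewer single-qubit measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two quantum devices can be compared by estimating the overlap of the $n$-qubit states they prepare, preferably without entangling gates. We study the number of copies needed to do so up to error $\epsilon$, for arbitrary states, using single-qubit measurements. At high precision we solve the problem for non-adaptive protocols: $\Theta((3/2)^n/\epsilon^2)$ copies are necessary and sufficient whenever $\epsilon\le(3/10)^{n/2}$. The optimum is attained by a quasiprobabilistic estimator that needs no coordination between the devices. At fixed precision, and with shared random settings, we give an estimator that uses $3^{n/2}\,\mathrm{poly}(n)$ copies and a non-adaptive variant that uses $3.2^{n/2}\,\mathrm{poly}(n)$. Both lie exponentially below $3.6^{n/2}$, a limit for every variance-based guarantee on the standard randomised-measurement estimator. Without coordination, we lower the fixed-precision bound from $2.739^n$ to $2.692^n$.
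\end{abstract}

\maketitle

The overlap $\tr(\rho\sigma)$ of two unknown states enters device validation, quantum kernel methods and, for $\rho=\sigma$, the measurement of R\'enyi entropies. The SWAP test~\cite{Buhrman} estimates it from a number of copies that does not grow with the system. It requires entangling gates between the two registers, however. These are costly on noisy intermediate-scale quantum (NISQ) hardware, and unavailable when the states sit in different laboratories.

Single-qubit measurements avoid the difficulty at the price of more copies. Guerini, Wiersema, Carrasquilla and Aolita~\cite{Guerini} measure a fixed factorable POVM on each state, with no coordination between the devices, and combine the outcomes through a quasiprobabilistic representation~\cite{Carrasquilla}. They state a sample complexity of order $\nu^n/\epsilon^2$, where $\nu$ is the range of the estimator's coefficients ($\nu=9$ for one qubit with their POVM). Elben \emph{et al.}~\cite{Elben} instead measure both states repeatedly in the same random product bases.

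The best worst-case guarantees we know of are due to Huang, Wang and Xu~\cite{HWX}, following Ref.~\cite{Zheng}. Without coordination they obtain $O(7.5^{n/2}/\epsilon+2^n/\epsilon^2)$ copies. With shared settings they obtain $O(2^n/\epsilon^2)$, along with a refinement for the same estimator, and they leave matching lower bounds open. The available lower bound, $\Omega(2^{n/2}/\epsilon+1/\epsilon^2)$, is that of Anshu, Landau and Liu~\cite{ALL}, and does not use the restriction to single-qubit measurements.

In this paper we improve both upper bounds and the lower bound. Without coordination, we keep the measurement factorable but let the quasiprobabilistic coefficients be non-factorable. This brings the coefficient of $1/\epsilon^2$ down to $(3/2)^n$, which we prove optimal for non-adaptive protocols. With shared settings, we combine many roughly measured settings with a few accurately measured ones, and reach $3^{n/2}$ up to polynomial factors. None of these upper bounds could follow from a sharper variance analysis of the existing estimators (Table~\ref{table}).

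Throughout, Alice holds copies of $\rho$ and Bob holds copies of $\sigma$. A protocol \emph{estimates the overlap with $N$ copies} if it uses at most $N$ copies of each and, for all $n$-qubit states $\rho,\sigma$, returns $\tr(\rho\sigma)$ to within $\epsilon$ with probability at least $1-\delta$. We assume $0<\epsilon\le1/12$ and $0<\delta\le1/8$. All implicit constants are absolute.

\section{Overlap estimation via a non-factorable representation}

For $u\in\mathbb R^3$, write $P_u=u_xX+u_yY+u_zZ$. Let $\mathcal I$ be the set of twelve vertices of a regular icosahedron on the unit sphere. For uniform $u\in\mathcal I$, all odd moments vanish and
\begin{equation}\label{design}
\EE\,u_iu_j=\tfrac13\delta_{ij},\qquad
\EE\,u_iu_ju_ku_l=\tfrac1{15}(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}),
\end{equation}
as for the whole sphere. We use the factorable POVM
\begin{equation}\label{povm}
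M_a=\bigotimes_{i=1}^n\frac{\II+P_{a_i}}{12},\qquad a\in\mathcal I^n .
\end{equation}
To implement it on a qubit, draw $u\in\mathcal I$ privately, measure $P_u$, and record $su$ for the outcome $s=\pm1$.

Any real expansion $O=\sum_ah(a)M_a$ makes $h(a)$ an unbiased estimator of $\tr(\rho O)$. The canonical choice, which corresponds to the pseudoinverse in Ref.~\cite{Guerini} and to classical shadows~\cite{HKP}, is
\begin{equation}\label{canonical}
h(a)=\tr(D_aO),\qquad D_a=\bigotimes_{i=1}^n\frac{\II+3P_{a_i}}2 .
\end{equation}
Since the POVM is overcomplete, there are others. In particular, the expansion used on one qubit may depend on the outcomes of the preceding qubits without creating a bias. Adapting it to the conditional state of that qubit, and then applying the minimax theorem, gives the following (Appendix~\ref{app:dual}).

\begin{lemma}\label{dual}
For every Hermitian $n$-qubit operator $O$ there is a function $h_O:\mathcal I^n\to\mathbb R$ such that
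\begin{equation}
\sum_ah_O(a)M_a=O,\qquad \sum_ah_O(a)^2M_a\le(3/2)^n\tr(O^2)\,\II .
\end{equation}
\end{lemma}

The function $h_O$ does not depend on the measured state. To apply it to two unknown states, each party splits its data in half. Averaging $D_a$ over the first halves gives unbiased estimates $\hat\rho$ and $\hat\sigma$, which need not be close to $\rho$ and $\sigma$. With the outcomes $a^{(j)}$ and $b^{(j)}$ of the second halves, we form
\begin{equation}\label{est1}
\hat\omega_1=\frac1N\sum_{j=1}^N\big[h_{\hat\sigma}(a^{(j)})+h_{\hat\rho}(b^{(j)})\big]-\tr(\hat\rho\hat\sigma).
\end{equation}
At moderate precision it is better to denoise first. Let $\hat\rho_\theta$ be obtained from $\hat\rho$ by replacing each eigenvalue $\lambda$ with $\operatorname{sgn}(\lambda)\max(|\lambda|-\theta,0)$, and set
\begin{equation}\label{est2}
\hat\omega_2=\frac1N\sum_{j=1}^Nh_{\hat\rho_\theta}(b^{(j)}),\qquad\theta=\epsilon/5 .
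\end{equation}
Using whichever has the better guarantee yields our first bound (Appendix~\ref{app:upper}).

\begin{thm}\label{upper}
Measuring the POVM (\ref{povm}) on every copy, with no coordination between the parties, one can estimate the overlap with
\begin{equation}
N=O\!\left(\left[\frac{(3/2)^n}{\epsilon^2}+\min\left\{\frac{7.5^{n/2}}{\epsilon},\frac{19.5^{n/3}}{\epsilon^{4/3}}\right\}\right]\log\frac1\delta\right)
\end{equation}
copies.
\end{thm}

The first term cannot be improved. Call a protocol \emph{non-adaptive} if each copy is measured with a POVM that does not depend on the outcomes of other copies, and whose elements are tensor products of single-qubit operators. The POVMs may vary from copy to copy and may depend on shared randomness. Feed-forward within a copy is allowed. No such protocol responds strongly to the coherence of a GHZ state in a random local frame, which leads to the following (Appendix~\ref{app:lower}).

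\begin{thm}\label{lower}
Every non-adaptive protocol that estimates the overlap with $N$ copies satisfies
\begin{equation}
N\ge\frac{(3/2)^n}{72\,\epsilon^2}\ln\frac1{4\delta}.
\end{equation}
\end{thm}

Since $7.5^{n/2}/\epsilon\le(3/2)^n/\epsilon^2$ exactly when $\epsilon\le(3/10)^{n/2}$, the two theorems match in that range.

\begin{cor}
For $\epsilon\le(3/10)^{n/2}$, the sample complexity of non-adaptive overlap estimation with single-qubit measurements is $\Theta\big((3/2)^n\epsilon^{-2}\log(1/\delta)\big)$, with or without shared randomness.
\end{cor}

\section{Overlap estimation via shared settings}

At fixed precision we obtain a much better bound if the parties share their settings. A \emph{setting} is a uniformly random $u\in\mathcal I^n$. A \emph{shot} measures $P_{u_i}$ on each qubit $i$ of one copy and returns $s\in\{\pm1\}^n$. The kernel of Ref.~\cite{Elben} is an inner product,
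\begin{equation}
W(s,t)=\prod_{i=1}^n\frac{1+3s_it_i}2=\langle\phi(s),\phi(t)\rangle,\qquad
\phi(s)=\bigotimes_{i=1}^n\frac{(1,\sqrt3\,s_i)}{\sqrt2},\qquad\|\phi(s)\|^2=2^n.
\end{equation}
For independent shots $s,s'$ on $\rho$ in the setting $u$, define
\begin{equation}
\mu_\rho(u)=\EE_s\,\phi(s),\qquad V_\rho(u)=\EE_{s,s'}W(s,s')^2,\qquad
f(u)=\langle\mu_\rho(u),\mu_\sigma(u)\rangle .
\end{equation}
Thus $f$ is the signal carried by a setting, and $V_\rho$ measures its shot noise. We need four moments.

\begin{lemma}\label{moments}
For all $n$-qubit states $\rho,\sigma$, averaging over the setting gives
\[
\text{(a) }\EE f=\tr(\rho\sigma),\quad
\text{(b) }\EE V_\rho\le3^n,\quad
\text{(c) }\EE\|\mu_\rho\|^4\le(3/2)^n,\quad
\text{(d) }\EE\big[\|\mu_\rho\|^2V_\sigma\big]\le(16/5)^n .
\]
\end{lemma}

Parts (a) and (b) are known~\cite{Elben,Zheng,HWX}, and Ref.~\cite{HWX} gives (c) with the better base $4/3$. Part (d) is new. Appendix~\ref{app:moments} proves all four, so that the argument is self-contained.

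The standard estimator spends the same number of shots on every setting. It needs many settings because $f$ is occasionally large, and many shots because $f$ is usually small compared with the noise. It then pays the product of the two costs. Yet a value of $f$ of size $\eta$ occurs with probability $O(1/\eta)$ and can be resolved with about $\sqrt V/\eta$ shots. If each scale $\eta$ is treated separately, the factors of $\eta$ cancel.

Let $d=2^n$ and let $R$ be odd. Given a setting $u$ and a scale $\eta$, the following routine returns a number $Y_\eta$. Every step uses fresh copies.
\begin{enumerate}
\item Each party takes two batches of $m_0=\lceil40\sqrt{d/\eta}\,\rceil$ shots on its own state and averages $W^2$ over the $m_0^2$ pairs with one shot from each batch. It does this $R$ times and calls the median $\hat V$.
\item Each party takes $R$ batches of $m=\lceil((2\hat V)^{1/2}+\sqrt{d\eta})/\eta\rceil$ shots, using its own $\hat V$.
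\item For each $r\le R$, average $W(s,t)$ over $s$ in Alice's $r$th batch and $t$ in Bob's. Let $\hat f$ be the median of these averages. Return $Y_\eta=\hat f$ if $|\hat f|>4\eta$, and $Y_\eta=0$ otherwise.
\end{enumerate}

Set $\eta_\ell=2^\ell(\epsilon/100)^2$, and let $L$ be the first index with $\eta_L\ge d$. A trial at level $\ell$ draws a new setting, runs the routine on it at two consecutive scales, and records $\Delta_\ell=Y_{\eta_\ell}-Y_{\eta_{\ell+1}}$. With $K_\ell$ independent trials at level $\ell$, our estimator is
\begin{equation}\label{est3}
\hat\omega_3=\sum_{\ell=0}^{L-1}\frac1{K_\ell}\sum_{k=1}^{K_\ell}\Delta_\ell^{(k)},\qquad
K_\ell=\left\lceil\frac{10^5L}{\epsilon^2}\min\{\eta_\ell,(3/2)^n\}\right\rceil .
\end{equation}

The settings can be drawn in advance, and the parties exchange nothing else until all measurements are done. Only the number of shots in step 2 depends on data. For a non-adaptive variant, we fix that number beforehand and discard the noisiest settings in post-processing. Lemma~\ref{moments}(d) bounds the signal lost in this way. Appendix~\ref{app:shared} proves the following.

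\begin{thm}\label{shared}
Let $\Lambda=n+\log(1/\epsilon)$. Using single-qubit projective measurements in shared random settings, one can estimate the overlap with
\begin{equation}\label{adaptive}
N=O\!\left(\frac{3^{n/2}}{\epsilon^2}\,\Lambda^3\log\frac1\delta\right)
\end{equation}
copies, where each party chooses its numbers of shots from its own outcomes. A non-adaptive protocol does so with
\begin{equation}\label{nonadaptive}
N=O\!\left(\frac{(16/5)^{n/2}}{\epsilon^{5/2}}\,\Lambda^{7/2}\log\frac1\delta\right)
\end{equation}
copies. In both cases the post-processing takes $O(nN^2)$ arithmetic operations.
\end{thm}

Taking $\sigma=\rho$ gives the same bounds for the purity.

\section{Connection with previous approaches}

We first compare our bounds with those for the two standard single-qubit estimators. For each, we exhibit states that limit what any variance calculation can give. We then turn to methods that use entanglement.

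\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Regime & Ref.~\cite{HWX} & Limit of standard estimator & This work & Lower bound\\ \hline
No coordination, coefficient of $1/\epsilon^2$ & 2 & $\ge1.625$ & \textbf{1.5} & \textbf{1.5}\\ \hline
No coordination, fixed $\epsilon$ & 2.739 & 2.739 & \textbf{2.692} & \textbf{1.5}\\ \hline
Shared settings, non-adaptive, fixed $\epsilon$ & $\le2$ & $\ge1.897$ & \textbf{1.789} & \textbf{1.5}\\ \hline
Shared settings, variable shots, fixed $\epsilon$ & $\le2$ & $\ge1.897$ & \textbf{1.732} & 1.414~\cite{ALL}\\ \hline
\end{tabular}
\caption{Base $c$ of the worst-case scaling $c^n$, to three decimals and up to polynomial factors. Bold entries follow from Theorems~\ref{upper}--\ref{shared}.}
\label{table}
\end{table}

\textbf{Quasiprobabilistic and shadow methods.---}
Averaged over all pairs of outcomes, the estimator of Ref.~\cite{Guerini} is $\tr(\hat\rho\hat\sigma)$. Its variance involves only moments of order at most three, so it is the same for the Pauli POVM used there and for ours. For $\rho=\sigma=\ket0\bra0^{\otimes n}$ it is at least $(7.5^n-2\cdot1.5^n+1)/N^2$, the last term of Eq.~(\ref{varid}) below.

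Its $1/N$ term is also suboptimal. Take unit Bloch vectors with $y\cdot z=-1/2$ and $x=y+z$. For one qubit in the state $\ket x$,
\[
\EE\,|\bra yD_a\ket z|^2=\tfrac14(5+x\cdot y+x\cdot z-y\cdot z)=\tfrac{13}8 .
\]
Let $\rho=\ket x\bra x^{\otimes n}$, and let $\sigma$ be the state proportional to $\ket y^{\otimes n}+e^{i\varphi}\ket z^{\otimes n}$, a vector of squared norm at most 3. Averaging over $\varphi$ shows that $\EE\,[\tr(D_a\sigma)]^2\ge\frac29(13/8)^n$ for some $\varphi$. The variance is then at least $[\frac29(13/8)^n-1]/N$.

Optimising the expansion in an overcomplete POVM is an established idea~\cite{DP,Guerini,Fischer,Malmi}. It has been studied for Platonic POVMs~\cite{Melegari} and as a state-independent optimisation problem~\cite{Caprotti}. What Lemma~\ref{dual} adds is a bound for all $n$ and all observables. The correction term in Eq.~(\ref{est1}) is the usual one for quadratic functionals~\cite{BR}, and eigenvalue thresholding is familiar from tomography~\cite{Guta}.

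Lemma~\ref{dual} also estimates the fidelity with any known pure target from $O(d^{\log_2(3/2)}/\epsilon^2)$ copies, where $\log_2(3/2)\approx0.585$. The exponents recently obtained with Pauli bases are $0.9675$~\cite{ADLYfid} and $0.7716$~\cite{Senge}. By the proof of Theorem~\ref{lower}, ours is optimal among non-adaptive measurements chosen independently of the target. Exponential lower bounds for non-adaptive certification of a known target appear in Ref.~\cite{GHO}.

\textbf{Random unitary-based methods.---}
The estimator of Ref.~\cite{Elben} averages $W$ over $K$ settings with $m$ shots each, so that $N=Km$. For $\rho=\sigma=\ket0\bra0^{\otimes n}$ and Haar-random or icosahedral axes, counting coincident shots gives the variance
\[
\frac1K\left[\frac{3^n+2(m-1)(3/2)^n+(m-1)^2(6/5)^n}{m^2}-1\right]=\Omega\!\left(\frac{3.6^{n/2}}N\right)
\]
for every $m$. Pauli axes replace $6/5$ with $3/2$. Hence no variance-based guarantee for this estimator, including the refined one of Ref.~\cite{HWX}, can go below $3.6^{n/2}$. Both bounds of Theorem~\ref{shared} do.

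The telescoping sum (\ref{est3}) is an instance of multilevel Monte Carlo~\cite{Giles}. The closest quantum precedent we know of is the mixedness tester of Acharya \emph{et al.}~\cite{ADLYmix}. It trades settings against shots across scales, following Levin's work-investment strategy, for essentially the statistic $\|\mu_\rho\|^2$. That work tests against one known state. Estimation for two arbitrary states must also control the bias and an unknown noise level, which are the roles of the telescoping sum and of step 1.

\textbf{Entanglement-based approaches.---}
Gates between the registers reduce the cost to $O(1/\epsilon^2)$~\cite{Buhrman,Cincio}. With arbitrary operations inside each register and classical communication between them, the optimum at fixed precision is $\Theta(2^{n/2})$~\cite{ALL}. Theorem~\ref{lower} shows that non-adaptive single-qubit measurements cost exponentially more than this. Theorem~\ref{shared} shows that giving up all entangling gates costs at most a factor $(3/2)^{n/2}\,\mathrm{poly}(n)$.

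\section{Final discussion}

The cost of overlap estimation with single-qubit measurements depends exponentially on how the shots are allocated and processed. At high precision, one fixed factorable POVM is optimal among non-adaptive protocols, and coordination gains at most a constant factor. At fixed precision, shared settings allow $3^{n/2}\,\mathrm{poly}(n)$ copies for every pair of states.

Our results are asymptotic, and we have not optimised the constants. Moreover, Theorem~\ref{upper} concerns copies only, since $h_O$ is obtained from a convex program in $12^n$ variables. Is there a tensor-network description of $h_O$ with the same variance? The optimal base at fixed precision also remains open. For non-adaptive protocols with shared settings, it lies between $3/2$ and $\sqrt{16/5}$. Can adaptively chosen single-qubit axes reach $\sqrt2$?

\appendix

\section{Proof of Lemma \ref{dual}}\label{app:dual}

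\emph{One qubit.} For a Bloch vector $v$, a real $c$ and $w\in\mathbb R^3$, define
\[
k_v(a;c,w)=c+w\cdot v+3(1-v\cdot a)(w\cdot a),\qquad a\in\mathcal I .
\]
For uniform $a$, Eq.~(\ref{design}) gives $\EE\,k_v=c$ and $\EE\,k_va=w$. Hence, for every $v$,
\begin{equation}\label{unb}
\sum_ak_v(a;c,w)\frac{\II+P_a}{12}=c\,\II+P_w .
\end{equation}
The state with Bloch vector $v$ yields $a$ with probability $(1+v\cdot a)/12$. Dropping odd moments, the second moment in this state is
\begin{align}
\EE\,(1+v\cdot a)k_v^2&=(c+w\cdot v)^2+9\,\EE\big[(1-(v\cdot a)^2)(w\cdot a)^2\big]\nonumber\\
&=(c+w\cdot v)^2+3|w|^2-\tfrac35|v|^2|w|^2-\tfrac65(w\cdot v)^2\le3(c^2+|w|^2).\label{second}
\end{align}
The last step uses $|v|^2|w|^2\ge(w\cdot v)^2$ and $(c+w\cdot v)^2\le3c^2+\frac32(w\cdot v)^2$.

\emph{A known state.} We claim that for each state $\rho$ there is an expansion $O=\sum_ah(a)M_a$ with $\sum_a\tr(\rho M_a)h(a)^2\le(3/2)^n\tr O^2$. The case $n=0$ is trivial. For $n\ge1$, write
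\[
O=O_0\otimes\II+O_1\otimes X+O_2\otimes Y+O_3\otimes Z,\qquad\tr O^2=2\sum_j\tr O_j^2 .
\]
Let $h_j$ be the expansion of $O_j$ given by induction for the reduced state of the first $n-1$ qubits. Let $v(a')$ be the Bloch vector of the last qubit conditioned on their outcome $a'$, with $v(a')=0$ if that outcome has probability zero. Put
\[
h(a',a_n)=k_{v(a')}\big(a_n;\,h_0(a'),\,(h_1(a'),h_2(a'),h_3(a'))\big).
\]
Summing over $a_n$ with Eq.~(\ref{unb}), and then over $a'$, shows that $h$ expands $O$. By Eq.~(\ref{second}), its second moment conditioned on $a'$ is at most $3\sum_jh_j(a')^2$. Its second moment is therefore at most $3(3/2)^{n-1}\sum_j\tr O_j^2=(3/2)^n\tr O^2$.

\emph{All states at once.} The function $\sum_a\tr(\rho M_a)h(a)^2$ is continuous. It is convex on the affine space of expansions $h$ of $O$, and affine on the compact convex set of states. Sion's minimax theorem~\cite{Sion} gives $\inf_h\max_\rho=\max_\rho\inf_h\le(3/2)^n\tr O^2$. The infimum on the left is attained, because the value at $\rho=\II/2^n$ diverges as $\|h\|\to\infty$. Take $h_O$ to be a minimiser. \qed

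\section{Proof of Theorem \ref{upper}}\label{app:upper}

From here on, $H=X\otimes X+Y\otimes Y+Z\otimes Z$ and $F=(\II+H)/2$ is the two-qubit swap. Subscripts label replicas, and $\|\cdot\|_p$ is the Schatten norm.

We use one identity repeatedly. Let $\xi,\zeta$ be independent real random vectors with means $\mu,\mu'$ and covariances $C,C'$. Averages of $m$ and $m'$ independent samples satisfy
\begin{equation}\label{varid}
\operatorname{Var}\langle\bar\xi,\bar\zeta\rangle=\frac{\langle\mu',C\mu'\rangle}m+\frac{\langle\mu,C'\mu\rangle}{m'}+\frac{\tr(CC')}{mm'} .
\end{equation}
Since covariances are dominated by second-moment matrices, $\tr(CC')\le\EE\langle\xi,\zeta\rangle^2$.

It suffices to reach mean squared error $\epsilon^2/4$ and take the median of $O(\log(1/\delta))$ runs. Let each half of the data contain $N$ outcomes, and write $E=\hat\rho-\rho$ and $E'=\hat\sigma-\sigma$. Each factor of $D_a$ has eigenvalues $2$ and $-1$, so $\tr D_a^2=5^n$ and $\tr D_a^4=17^n$.

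\emph{The estimator $\hat\omega_1$.} Conditioned on the first halves, its mean is $\tr(\rho\sigma)-\tr(EE')$. By Lemma~\ref{dual}, its conditional variance is at most $(3/2)^n(\tr\hat\rho^2+\tr\hat\sigma^2)/N$. We have $\EE\tr\hat\rho^2\le1+5^n/N$, and likewise for $\hat\sigma$.

On one qubit, $\tr(D_aD_b)=(1+9a\cdot b)/2$. For independent uniform $a,b\in\mathcal I$,
\[
\EE\big[\tfrac14(1+9a\cdot b)^2(\II+P_a)\otimes(\II+P_b)\big]=7\,\II+\tfrac12H ,
\]
which has norm $7.5$. The $n$-qubit outcomes thus obey $\EE[\tr(D_aD_b)]^2\le7.5^n$, as in Ref.~\cite{HWX}. Applying Eq.~(\ref{varid}) to the centred vectors gives $\EE[\tr(EE')]^2\le7.5^n/N^2$. Altogether,
\[
\EE\,[\hat\omega_1-\tr(\rho\sigma)]^2\le\frac{2(3/2)^n}N+\frac{3\cdot7.5^n}{N^2},
\]
so $N=O((3/2)^n/\epsilon^2+7.5^{n/2}/\epsilon)$ suffices.

\emph{The estimator $\hat\omega_2$.} Its error is the sum of three terms,
\[
\tr[(\hat\rho_\theta-\hat\rho)\sigma]+\tr(E\sigma)+[\hat\omega_2-\tr(\hat\rho_\theta\sigma)] .
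\]
The first has modulus at most $\theta$. For the second, write Alice's outcome as $a_i=s_iu_i$ with $u$ uniform. Then $\tr(D_a\sigma)=\langle\phi(s),\mu_\sigma(u)\rangle$, whose square is at most $2^n\|\mu_\sigma(u)\|^2$. Lemma~\ref{moments}(a) gives $\EE[\tr(E\sigma)]^2\le2^n/N$. By Lemma~\ref{dual}, the third has mean square at most $(3/2)^n\EE\|\hat\rho_\theta\|_2^2/N$.

Now $\|\hat\rho_\theta\|_2$ is the Hilbert--Schmidt distance from $\hat\rho$ to the operator-norm ball of radius $\theta$. It exceeds the distance from $E$ to that ball by at most $\|\rho\|_2\le1$. Since $|\lambda|-\theta\le\lambda^2/(4\theta)$ for all real $\lambda$,
\[
\|\hat\rho_\theta\|_2^2\le2+\frac{\tr E^4}{8\theta^2}.
\]
Write $E=\frac1N\sum_jE_j$, with $E_j$ independent copies of $D_a-\rho$. In $\EE\tr E^4$, every term in which some index occurs exactly once vanishes. Using $\tr(ABAB)\le\tr(A^2B^2)$ for Hermitian $A,B$, and $0\le\EE E_1^2\le\Gamma:=\EE D_a^2$, we get
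\[
\EE\tr E^4\le\frac{\EE\tr E_1^4}{N^3}+\frac{3\tr\Gamma^2}{N^2}.
\]
Here $\tr E_1^4\le(17^{n/4}+1)^4\le16\cdot17^n$. On one qubit $D_a^2=D_a+2\II$, so $\Gamma=\mathcal N^{\otimes n}(\rho)$ with $\mathcal N(A)=A+2\tr(A)\II$. From $\tr[\mathcal N(A)\mathcal N(B)]=\tr(AB)+12\tr A\tr B$ we obtain
\[
\tr\Gamma^2=\tr[(F+12\,\II)^{\otimes n}\rho^{\otimes2}]\le13^n .
\]
For $N\ge2^n$ it follows that $\EE\tr E^4\le19\cdot13^n/N^2$. Hence
\[
\EE\,[\hat\omega_2-\tr(\rho\sigma)]^2\le\frac{3\epsilon^2}{25}+O\!\left(\frac{2^n}N+\frac{19.5^n}{\epsilon^2N^3}\right),
\]
and $N=O(2^n/\epsilon^2+19.5^{n/3}/\epsilon^{4/3})$ suffices.

If $\epsilon\ge(3/4)^n$, then $2^n/\epsilon^2\le19.5^{n/3}/\epsilon^{4/3}$, and the better of the two guarantees gives the theorem. Otherwise $7.5^{n/2}/\epsilon\le19.5^{n/3}/\epsilon^{4/3}$, and $\hat\omega_1$ gives it. \qed

\section{Proof of Theorem \ref{lower}}\label{app:lower}

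Let $U$ be a tensor product of independent Haar-random single-qubit unitaries. Put $\ket\alpha=U\ket0^{\otimes n}$ and $\ket\beta=U\ket1^{\otimes n}$. Let $\sigma$ be the state $(\ket\alpha+\ket\beta)/\sqrt2$ and, for $0\le t\le1/4$, consider the states
\[
\rho_t=\frac{\II}{2^{n+1}}+\frac14\big(\ket\alpha\bra\alpha+\ket\beta\bra\beta\big)+t\big(\ket\alpha\bra\beta+\ket\beta\bra\alpha\big).
\]
Since $\tr(\rho_t\sigma)=\tr(\rho_0\sigma)+t$, the protocol distinguishes $t=0$ from $t=3\epsilon$, with error probability at most $\delta$ in each case.

Fix the protocol's random seed, which fixes all POVMs independently of $U$. A positive single-qubit operator has the form $J_i=\frac12\tr(J_i)(\II+P_r)$ with $|r|\le1$. In a Haar-random basis, its off-diagonal entry has mean squared modulus $\frac14(\tr J_i)^2\cdot\frac23|r|^2$. A product POVM element $J$ therefore satisfies $\EE_U|\bra\beta J\ket\alpha|^2\le6^{-n}(\tr J)^2$. Also, $\tr(\rho_0J)\ge2^{-n-1}\tr J$.

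The relative entropy is at most the $\chi^2$ divergence. For the outcome of one copy of $\rho_t$ against $\rho_0$, its average is thus at most
\[
\EE_U\sum_J\frac{4t^2|\bra\beta J\ket\alpha|^2}{\tr(\rho_0J)}\le\frac{8t^2}{3^n}\sum_J\tr J=8t^2(2/3)^n .
\]
Given $U$ and the seed, the outcomes are independent, and Bob's do not depend on $t$. The two joint laws of $U$, the seed and all outcomes therefore have relative entropy $\mathcal D\le72N\epsilon^2(2/3)^n$. By the Bretagnolle--Huber inequality~\cite{Tsybakov}, the two error probabilities of any test sum to at least $\frac12e^{-\mathcal D}$. Hence $\mathcal D\ge\ln(1/(4\delta))$, which is the claim. Since $U$ is part of the joint law, the bound holds even if $\sigma$ is revealed after the measurements. \qed

\section{Proof of Lemma \ref{moments}}\label{app:moments}

Call an operator on $k$ qubits \emph{fully separable} if it is a sum, or integral, of tensor products of positive single-qubit operators. We use the following standard multiplicativity property (cf.\ Ref.~\cite{HM}).

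\begin{lemma}\label{mult}
Let $\Omega$ be fully separable, with $\tr[\Omega\,\tau_1\otimes\dots\otimes\tau_k]\le c$ for all single-qubit states $\tau_r$. Then $\tr[\Omega^{\otimes n}\rho_1\otimes\dots\otimes\rho_k]\le c^n$ for all $n$-qubit states $\rho_r$, where the $i$th factor acts on the $i$th qubit of every replica.
\end{lemma}

\begin{proof}
Write the first factor as $\sum_j\bigotimes_r\Omega_{jr}$ with $\Omega_{jr}\ge0$, and let $\tau_r$ be the state of the first qubit of $\rho_r$. Tracing that qubit out of $\Omega_{jr}\rho_r$ leaves $\tr(\Omega_{jr}\tau_r)$ times an $(n-1)$-qubit state. By induction, the total is at most $c^{n-1}\sum_j\prod_r\tr(\Omega_{jr}\tau_r)\le c^n$.
\end{proof}

\emph{Parts (a) and (b).} On one pair of qubits measured along $u$, the kernel is the observable
\[
\mathsf W(u)=\tfrac12(\II+3P_u\otimes P_u)=F+Q(u),\qquad Q(u)=\tfrac12(3P_u\otimes P_u-H).
\]
The operator $Q$ annihilates the singlet $\ket{\psi^-}$, so $FQ=Q$. Furthermore, $\EE Q=0$, $\tr Q^2=6$ and $\mathsf W^2=\mathsf W+2\II$. Hence $\EE f=\tr[F^{\otimes n}\rho\otimes\sigma]=\tr(\rho\sigma)$ and $\EE V_\rho=\tr[(F+2\II)^{\otimes n}\rho^{\otimes2}]\le3^n$.

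\emph{Part (c).} Since $\|\mu_\rho\|^4$ is convex in $\rho$, we may take $\rho=\ket\psi\bra\psi$. The operator $F^{\otimes n}$ fixes $\ket\psi^{\otimes2}$, so
\[
\|\mu_\rho(u)\|^2=\tr\Big[\rho^{\otimes2}\bigotimes_i(\II+Q(u_i))\Big]=\sum_{S\subseteq[n]}\tr\Big[\rho_S^{\otimes2}\bigotimes_{i\in S}Q(u_i)\Big],
\]
where $\rho_S$ is the reduced state on $S$. Distinct terms are orthogonal as functions of $u$, because $\EE Q=0$.

Vectorise operators qubit by qubit through the isometry $\iota(A)=\sqrt2(A\otimes\II)\ket{\psi^-}$. It turns conjugation by $U\in SU(2)$ into $U\otimes U$, and sends a pure state $\ket e\bra e$ to a product of unit vectors $\ket e\ket{\tilde e}$. Let $\Pi_k$ project onto the symmetric subspace of $k$ qubits. The operators $Q(u)$ correspond to traceless symmetric tensors, so they have spin 2, and the spin-2 subspace of four qubits is the range of $\Pi_4$. By Eq.~(\ref{design}) and Schur's lemma, $\EE\ket{\iota Q}\bra{\iota Q}=\frac65\Pi_4$. Thus
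\[
\EE\|\mu_\rho\|^4=\sum_S(6/5)^{|S|}\big\|\Pi_4^{\otimes S}\ket{\iota\rho_S}\ket{\iota\rho_S}\big\|^2
\le\sum_S(6/5)^{|S|}\tr\big[\Pi_3^{\otimes S}\big(\ket{\iota\rho_S}\bra{\iota\rho_S}\otimes\rho_S\big)\big].
\]
For the inequality, diagonalise the second copy as $\ket{\iota\rho_S}=\sum_j\lambda_j\ket{e_j}\ket{\tilde e_j}$, then use convexity of the squared norm and $\Pi_4\le\Pi_3\otimes\II$.

Under $\iota$, tracing out a qubit is contraction with $\sqrt2\bra{\psi^-}$. With $\Pi^-=\ket{\psi^-}\bra{\psi^-}$, the last sum is therefore the expectation of $(2\Pi^-_{12}+\frac65\Pi_3)^{\otimes n}$ in $\ket\psi\ket{\tilde\psi}\ket\psi$. The projectors $\Pi^-_{12}=\frac14(\II-H_{12})$ and $\Pi_3=\frac12\II+\frac16(H_{12}+H_{13}+H_{23})$ are mutually orthogonal. Adding $\frac25$ times the projector onto their complement gives
\[
0\le2\Pi^-_{12}+\tfrac65\Pi_3\le\Omega:=\tfrac65\II-\tfrac4{15}H_{12}+\tfrac2{15}(H_{13}+H_{23}).
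\]
Choose unit vectors with $p\cdot q=-\frac23$ and $p\cdot r=q\cdot r=\frac13$. They exist because this Gram matrix is positive definite. Averaging over a common Haar-random element of $O(3)$ gives
\[
\Omega=\tfrac65\,\EE\,(\II+P_p)\otimes(\II+P_q)\otimes(\II+P_r),
\]
so $\Omega$ is fully separable. On pure states with Bloch vectors $x,y,z$, and with $t=|x+y|$, its expectation is at most $\frac{22}{15}+\frac2{15}(t-t^2)\le\frac32$. Lemma~\ref{mult} gives (c).

\emph{Part (d).} The left-hand side equals $\tr[A^{\otimes n}\rho\otimes\rho\otimes\sigma\otimes\sigma]$, where, by Eq.~(\ref{design}),
\[
A=\EE\,\mathsf W\otimes\mathsf W^2=F_{12}(2\II+F_{34})+G,\qquad
G=\EE\,Q\otimes Q=\tfrac3{20}(H_{13}H_{24}+H_{14}H_{23})-\tfrac1{10}H_{12}H_{34}.
\]
A uniformly random orthonormal pair $p,q\in\mathbb R^3$ has $\EE\,p_iq_jp_kq_l=\frac1{30}(4\delta_{ik}\delta_{jl}-\delta_{ij}\delta_{kl}-\delta_{il}\delta_{jk})$. Indeed, both sides are isotropic and have the same three contractions. Consequently,
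\[
3\II+G=\tfrac32\,\EE\big[(\II+P_p\otimes P_q\otimes P_p\otimes P_q)+(\II+P_p\otimes P_q\otimes P_q\otimes P_p)\big].
\]
Each inner bracket is twice a sum of product projectors, so $3\II+G$ is fully separable and, in particular, positive.

The operator $G$ is supported on the subspace $F_{12}=F_{34}=1$, where $A=3\II+G$. On its complement, $A$ has eigenvalues $\pm1$ and $-3$. Hence $|A|\le3\II+G$, and $A^{\otimes n}\le|A|^{\otimes n}\le(3\II+G)^{\otimes n}$.

For two qubits with Bloch vectors $x,y$ in a product state, $\EE\langle Q(u)\rangle^2=\frac3{20}|x|^2|y|^2+\frac1{20}(x\cdot y)^2\le\frac15$. By the Cauchy--Schwarz inequality, $\langle G\rangle\le\frac15$ on every four-qubit product state. Lemma~\ref{mult} with $c=16/5$ gives (d). \qed

\section{Proof of Theorem \ref{shared}}\label{app:shared}

Put $B=(3/2)^n$ and $g(u)=\|\mu_\rho(u)\|^2+\|\mu_\sigma(u)\|^2$. Then $|f|\le g/2$, and Lemma~\ref{moments} gives $\EE g\le2$ and $\EE g^2\le4B$. We always have $|f|,|Y_\eta|\le d$. Let $R$ be the smallest odd integer for which $\gamma=e^{-R/8}$ satisfies $40d^2\gamma\le\eta_0$. Both $R$ and $L$ are $O(\Lambda)$. If $R$ independent numbers each lie in an interval with probability at least $3/4$, Hoeffding's inequality places their median in it with probability at least $1-\gamma$.

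Let $\Sigma,\Sigma'$ be the second-moment matrices of the vectors in Eq.~(\ref{varid}). That equation implies
\begin{equation}\label{varbound}
\|\Sigma\|_2\le m\lambda,\quad\|\Sigma'\|_2\le m'\lambda\quad\Longrightarrow\quad
\operatorname{Var}\langle\bar\xi,\bar\zeta\rangle\le\lambda(\|\mu\|^2+\|\mu'\|^2)+\lambda^2 .
\end{equation}
Note that $\|\Sigma\|_2^2=\EE\langle\xi,\xi'\rangle^2$ for an independent copy $\xi'$ of $\xi$.

\emph{One setting.} Fix $u$ and $\eta$, and let $V$ stand for $V_\rho(u)$ or $V_\sigma(u)$. We first show that each party's batch size satisfies $m\ge\sqrt V/\eta$ with probability at least $1-\gamma$. This is automatic if $V\le d\eta$. Otherwise, apply Eq.~(\ref{varbound}) to $\xi=\phi(s)\otimes\phi(s)$. Its mean has squared norm $V$, and
\[
\|\Sigma\|_2=\sqrt{\EE W^4}\le d\sqrt V\le m_0V/40 .
\]
Each average in step 1 thus has mean $V$ and variance at most $V^2/20+V^2/1600\le V^2/16$. By Chebyshev's inequality it is at least $V/2$ with probability at least $3/4$. So $2\hat V\ge V$ with probability at least $1-\gamma$, as required.

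Condition on outcomes of step 1 for which both batch sizes are large enough. For $\xi=\phi(s)$ we have $\|\Sigma\|_2=\sqrt V$. Each average in step 3 therefore has mean $f$ and variance at most $\eta g+\eta^2$. Overall, with probability at least $1-3\gamma$,
\[
|\hat f-f|\le2\sqrt{\eta g+\eta^2}.
\]
If $g\le\eta$, this gives $|\hat f|\le(\frac12+2\sqrt2)\eta<4\eta$, so $Y_\eta=0$. If $g>\eta$, it gives $|Y_\eta-f|\le4\eta+2\sqrt{2\eta g}$. In both cases,
\begin{equation}\label{good}
|Y_\eta-f\one_{g>\eta}|\le7\sqrt{\eta g}\;\one_{g>\eta}.
\end{equation}
In the next step we only use that Eq.~(\ref{good}) fails with probability at most $5\gamma$ for each $u$.

\emph{Bias and variance.} Since $\eta_L\ge d$, we have $Y_{\eta_L}=0$. The means telescope to $\EE\hat\omega_3=\EE Y_{\eta_0}$, and
\[
|\EE\hat\omega_3-\EE f|\le\eta_0/2+7\sqrt{2\eta_0}+10d\gamma\le\epsilon/10 .
\]
Suppose that Eq.~(\ref{good}) holds at both scales of a trial. If $g\le\eta_\ell$, then $\Delta_\ell=0$. If $\eta_\ell<g\le2\eta_\ell$, then $|\Delta_\ell|\le g/2+7\sqrt{\eta_\ell g}$. If $g>2\eta_\ell$, then $|\Delta_\ell|\le7(1+\sqrt2)\sqrt{\eta_\ell g}$. So $|\Delta_\ell|\le17\sqrt{\eta_\ell g}\,\one_{g>\eta_\ell}$ in all cases. Using $\eta\,\EE[g\one_{g>\eta}]\le\min\{2\eta,4B\}$, we find
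\[
\EE\Delta_\ell^2\le289\,\eta_\ell\,\EE[g\one_{g>\eta_\ell}]+40d^2\gamma\le1200\min\{\eta_\ell,B\}.
\]
The trials are independent, so $\operatorname{Var}\hat\omega_3\le0.012\,\epsilon^2$. By Chebyshev's inequality,
\begin{equation}\label{conc}
\Pr\big[\,|\hat\omega_3-\EE f|\le0.6\,\epsilon\,\big]\ge0.95 .
\end{equation}

\emph{Number of copies.} A median of non-negative numbers is at most twice their mean, so $\EE\hat V\le2\cdot3^n$ by Lemma~\ref{moments}(b). As $\eta_\ell<d$ for $\ell<L$, a trial at level $\ell$ uses $O(R[3^{n/2}/\eta_\ell+\sqrt{d/\eta_\ell}\,])$ copies in expectation. The ceiling in $K_\ell$ at most doubles it, and
\[
\min\{\eta_\ell,B\}\left[\frac{3^{n/2}}{\eta_\ell}+\sqrt{\frac d{\eta_\ell}}\right]\le3^{n/2}+\sqrt{dB}=2\cdot3^{n/2}.
\]
The expected total is therefore $O(RL^23^{n/2}/\epsilon^2)$ per party. Let a party abort before exceeding 20 times this bound, in which case the output is 0. By Markov's inequality, some party aborts with probability at most $0.1$. By Eq.~(\ref{conc}) and Lemma~\ref{moments}(a), a run succeeds with probability at least $0.85$. The median of $O(\log(1/\delta))$ runs gives Eq.~(\ref{adaptive}).

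\emph{The non-adaptive variant.} Set $T^2=10^5L(16/5)^n/\epsilon$. In step 2, always take $m=\lceil(T+\sqrt{d\eta})/\eta\rceil$. In step 3, discard the result and return $Y_\eta=0$ if either party has $2\hat V>T^2$. All measurements are now fixed in advance. Since $T\ge3^{n/2}$, the count above gives $O(RL^2T/\epsilon^2)$ copies.

Whenever the result is kept, each batch is at least as large as in the original routine. So for every $u$, with probability at least $1-3\gamma$, either the result is discarded or Eq.~(\ref{good}) holds. Both alternatives imply $|Y_\eta|\le8g$.

Call $u$ \emph{light} if $V_\rho(u),V_\sigma(u)\le T^2/8$, and \emph{heavy} otherwise. Split the sum (\ref{est3}) as $\hat\omega_{\rm light}+\hat\omega_{\rm heavy}$, according to the setting of each trial.

For light $u$, Markov's inequality shows that each average in step 1 exceeds $T^2/2$ with probability at most $1/4$. The result is then discarded with probability at most $2\gamma$, and Eq.~(\ref{good}) fails with probability at most $5\gamma$. The derivation of Eq.~(\ref{conc}) applies with $f$, $g$ and $Y_\eta$ multiplied by $\one_{\rm light}$. Hence $\hat\omega_{\rm light}$ is within $0.6\epsilon$ of $\EE[f\one_{\rm light}]$ with probability at least $0.95$.

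For heavy settings, Lemma~\ref{moments}(d), applied to the four ordered pairs of states from $\{\rho,\sigma\}$, gives
\[
\kappa:=\EE[g\one_{\rm heavy}]\le\frac8{T^2}\,\EE[g(V_\rho+V_\sigma)]\le\frac{32\,\epsilon}{10^5L}.
\]
Thus $|\EE[f\one_{\rm heavy}]|\le\epsilon/100$. Since $L\le2\sqrt{d/\eta_0}$, we also have
\[
\EE|\hat\omega_{\rm heavy}|\le2L(8\kappa+3d\gamma)\le\epsilon/100 ,
\]
so $|\hat\omega_{\rm heavy}|\le\epsilon/5$ with probability at least $0.95$. The total error is below $\epsilon$ with probability at least $0.9$. The median of $O(\log(1/\delta))$ runs gives Eq.~(\ref{nonadaptive}).

Finally, both protocols evaluate $W$ on $O(N^2)$ pairs of strings, at a cost of $O(n)$ each. \qed

\end{document}
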